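\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aa}{\mathbb A}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Uniform K-stability of products]{Uniform K-stability of products of polarized klt pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 32Q26. Secondary: 14L24, 14E30}

\keywords{Uniform K-stability, klt pairs, filtrations, adjoint linear systems, balanced metrics.}

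\begin{abstract}
Let $(X',\Delta')$ and $(X'',\Delta'')$ be complex projective klt pairs, equipped with arbitrary
ample $\QQ$--divisors. We prove that their product is uniformly K-stable if and only if both
factors are. This was known for anticanonically polarized log Fano pairs by a theorem of Zhuang,
and for manifolds through the Yau--Tian--Donaldson correspondence. The proof bounds the
non-Archimedean Mabuchi functional from below, without an error term, by a functional on the
filtrations of one finite dimensional vector space. The positivity of such functionals is shown
to be preserved by tensor products.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(X,\Delta)$ be a projective klt pair over $\CC$, and let $L$ be an ample $\QQ$--divisor on $X$.
The triple $(X,\Delta,L)$ is called uniformly K-stable if the non-Archimedean Mabuchi functional of
every test configuration is at least a fixed positive multiple of its norm. This strengthening of
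the K-stability of Tian and Donaldson was introduced by Dervan \cite{De1} and by Boucksom, Hisamoto
and Jonsson \cite{BHJ}. A basic question about it is whether it passes from two polarized pairs to
their product. The difficulty is that a test configuration of a product need not be built from test
configurations of the factors. The deformation to the normal cone of the diagonal in a self-product
is an example.

For log Fano pairs with $L=-K_X-\Delta$ the question was settled by Zhuang \cite{Zhu}, who proved
the product formula for the $\delta$--invariant conjectured by Park--Won and Codogni--Patakfalvi;
see also \cite{Zho}. His argument works with one valuation at a time, and it relies on the
criterion $\delta>1$, which is special to the Fano case. For a smooth $X$ with $\Delta=0$ and any
$L$, the answer follows from the uniform Yau--Tian--Donaldson correspondence, recently completed by
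Trusiani \cite{Tr} (see also \cite{BJ3,DZ1}), because a product of K\"ahler metrics of constant
scalar curvature has constant scalar curvature.

Here we answer the question for all klt pairs and all polarizations: a product is uniformly
K-stable if and only if its factors are (Theorem \ref{main}). The constant of uniformity that we
obtain is not effective. We do not treat non-uniform K-stability, K-polystability, or log
canonical pairs which are not klt.

We begin by expressing uniform K-stability in terms of probability measures on the Berkovich space
of $X$, following Boucksom and Jonsson \cite{BJ1,BJ2}. This uses the regularization of the
non-Archimedean entropy, which is due to Trusiani \cite{Tr} for manifolds; see \cite{FHX} for klt
varieties. Since we need it for pairs, we include a short proof (Lemma \ref{reg}). It applies
finite generation \cite{BCHM} to envelopes of the kind studied by Darvas and Zhang \cite{DZ1,DZ2}.

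We then introduce adjoint data (Definition \ref{datum}). An adjoint datum is a relation
$B_0=N(K_X+\Delta)+\sum c_iB_i$ among very ample divisors. It converts filtrations of the spaces
$H^0(X,B_i)$, $i\ge1$, into a filtration of $H^0(X,B_0)$, and it is called stable if this operation
strictly increases the average weight. The product of two stable data is stable (Theorem
\ref{tensor}). The proof is an argument of Kempf--Ness type, with the convexity supplied by the
positivity theorem of Berndtsson and P\u aun \cite{Be1,BP}.

This does not yet give the main result. Adjoint data approximate the Mabuchi functional as their
degrees grow, but Theorem \ref{tensor} gives no control of the stability constant, so strictness is
lost in the limit. We get around this by using three kinds of data. One datum is kept fixed, and it
alone provides strict positivity. The other two vary, and only non-strict inequalities are taken
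from them. In the limit they show that the Mabuchi functional of the product dominates a positive
multiple of the functional of the fixed datum, with no error term (Lemma \ref{key}). As an
application, finite quotients of products of uniformly K-stable pairs, such as symmetric powers,
are uniformly K-stable (Theorem \ref{quot}).

Recently Fang, Han and Xia \cite{FHX} proved that uniform K-stability of a klt variety is
equivalent to coercivity of the Mabuchi functional, and Liu \cite{Liu} proved that coercivity yields
a singular metric of constant scalar curvature. These results put such a metric on a product of
uniformly K-stable klt varieties. To return from the metric to uniform K-stability one would need,
in addition, the converse of Liu's theorem. Our proof does not use metrics of constant scalar
curvature.

\section{Energy and entropy of measures}\label{sec2}

Throughout, $(X,\Delta)$ is a complex projective klt pair of dimension $n\ge1$, with $\Delta$ an
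effective $\QQ$--divisor, and $L$ is an ample $\QQ$--Cartier $\QQ$--divisor. We fix a nonzero
rational $n$--form $\Omega$, and put
$$K\,=\,{\rm div}(\Omega)+\Delta\,,\qquad L_s\,=\,L+sK\,.$$
Choose $s_0>0$ such that $L_s$ is ample for $0\le s\le s_0$. The phrase ``for $m$ sufficiently
divisible'' means for all positive multiples of some integer.

Let $X^{\rm div}$ be the set of valuations $q\ord_E$, where $E$ is a prime divisor over $X$ and
$q\in\QQ_{\ge0}$. It contains the trivial valuation, and it is dense in the Berkovich space
$X^{\rm an}$, which is compact. The log discrepancy of $(X,\Delta)$ is denoted by $A$. As in
\cite{BJ2}, the same letter denotes its greatest lower semicontinuous extension to $X^{\rm an}$.
Thus a continuous function which is at most $A$ on $X^{\rm div}$ is at most $A$ everywhere. Since
the $\alpha$--invariant of a polarized klt pair is positive \cite[Section 9]{BHJ}, there is a
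constant $C_0\ge1$ such that
\begin{equation}\label{alpha}
v(a)\,\le\,C_0\,m\,A(v)
\end{equation}
for all $v\in X^{\rm div}$ and all nonzero $a\in H^0(X,mL_s)$, where $s\in[0,s_0]\cap\QQ$ and $mL_s$
is Cartier.

A {\it filtration} of a finite dimensional vector space $V$ is a function
$x:V\setminus\{0\}\to\RR$ such that $\{x\ge\lambda\}\cup\{0\}$ is a subspace for each $\lambda$. A
basis is {\it adapted} to $x$ if each of these subspaces is spanned by a part of it. The values of
$x$ on an adapted basis are the {\it weights} of $x$. We write $\av x$ for their average, and
$\osc x=\max x-\min x$. The average of $x$ over an arbitrary basis is at most $\av x$. Any two
filtrations have a common adapted basis, and any filtration has an adapted basis which is
orthonormal for a given Hermitian form.

Let $V=H^0(X,B)$ with $B$ very ample. To a filtration $x$ of $V$, and to a function
$f:X^{\rm div}\to\RR$ which is bounded below, we associate
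$$\FS(x)(v)\,=\,\max_{a\ne0}\,\bigl(x(a)-v(a)\bigr)\,,\qquad
\chi_f(a)\,=\,\inf_{v\in X^{\rm div}}\bigl(v(a)+f(v)\bigr)\,.$$
The maximum may be taken over an adapted basis, so $\FS(x)$ is a continuous function on
$X^{\rm an}$. It is at least $\min x$, and its supremum $\max x$ is attained at the trivial
valuation. The function $\chi_f$ is a filtration of $V$, and
\begin{equation}\label{galois}
x\,\le\,\chi_f\quad\Longleftrightarrow\quad\FS(x)\,\le\,f\,.
\end{equation}

Let $\mc H_\RR(L)$ be the set of functions $\FS(x)/m$, where $mL$ is very ample and $x$ is a
filtration of $H^0(X,mL)$. Let $\mc H(L)$ be the subset given by filtrations with rational weights.
It is closed under rational convex combinations, and its elements correspond to the normal ample
test configurations $(\mc X,\mc L)$ of $(X,L)$ \cite{BHJ,BJ1}. For $\varphi\in\mc H(L)$, in terms of
the compactified test configuration,
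$$E(\varphi)=\frac{\overline{\mc L}^{\,n+1}}{(n+1)L^n}\,,\qquad
M(\varphi)=\frac{K^{\log}_{(\overline{\mc X},\Delta)/\PP^1}\cdot\overline{\mc L}^{\,n}}{L^n}
-\frac{n\,K\cdot L^{n-1}}{L^n}\,E(\varphi)\,,$$
and $J(\varphi)=\sup\varphi-E(\varphi)$. The energy $E$ is increasing and concave, and it commutes
with the addition of constants. It extends by continuity to $\mc H_\RR(L)$. If $\chi_{m\varphi}$ is
taken on $H^0(X,mL)$, then
\begin{equation}\label{limit}
E(\varphi)\,=\,\lim_m\,\frac1m\av\chi_{m\varphi}\,;
\end{equation}
see \cite[Sections 5 and 7]{BHJ}. The derivative of $E$ at $\varphi\in\mc H(L)$ is a probability
measure $\MA(\varphi)$. It is supported on the valuations $v_E=b_E^{-1}\ord_E|_{\CC(X)}$, where $E$
runs over the components of $\mc X_0=\sum b_EE$.

\begin{defn}
The triple $(X,\Delta,L)$ is {\it uniformly K-stable} if $M\ge\delta J$ on $\mc H(L)$ for some
$\delta>0$.
\end{defn}

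One obtains the same notion with the Donaldson--Futaki invariant in place of $M$
\cite[Section 8]{BHJ}. By a {\it measure} we mean a Radon probability measure on $X^{\rm an}$. The
entropy and the energy of a measure $\mu$ are
$$\Ent(\mu)\,=\,\int A\,d\mu\,,\qquad
\|\mu\|_L\,=\,\sup_{\varphi\in\mc H(L)}\Bigl(E(\varphi)-\int\varphi\,d\mu\Bigr)\,\ge\,0\,.$$
A sequence $\varphi_j$ which approaches this supremum is called {\it maximizing} for $\mu$. We
abbreviate $\|\mu\|_{L_s}$ to $\|\mu\|_s$. By \eqref{alpha}, every $\varphi\in\mc H_\RR(L_s)$
satisfies
\begin{equation}\label{alpha2}
\varphi\,\ge\,\sup\varphi-C_0A\,,\qquad\text{and hence}\qquad\|\mu\|_s\,\le\,C_0\Ent(\mu)\,.
\end{equation}

The following statement collects the results of Boucksom and Jonsson that we use.

\begin{theorem}[\cite{BJ1,BJ2}]\label{BJ}
The set of measures of finite energy does not depend on the polarization. For such a measure
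$\mu$, the function $s\mapsto\|\mu\|_s$ extends to a $C^1$ function on $[0,s_0]$. Put
$$\beta_s(\mu)\,=\,\Ent(\mu)+\partial_s\|\mu\|_s\,.$$
\begin{enumerate}
\item There is a constant $C_1$, independent of $\mu$ and $s$, with
$\bigl|\partial_s\|\mu\|_s\bigr|\le C_1\|\mu\|_s$.
\item If $\varphi\in\mc H(L)$ and $\mu=\MA(\varphi)$, then
$\|\mu\|_0=E(\varphi)-\int\varphi\,d\mu$ and $\beta_0(\mu)=M(\varphi)$. Moreover
$n^{-1}J(\varphi)\le\|\mu\|_0\le nJ(\varphi)$.
\item If $\varphi_j\in\mc H(L)$ is maximizing for $\mu$, then $\MA(\varphi_j)$ converges strongly to
$\mu$. In particular, the values of $\|\cdot\|_0$ and of $\partial_s\|\cdot\|_s|_{s=0}$ at
$\MA(\varphi_j)$ converge to their values at $\mu$.
\item The infimum of $\beta_s(\mu)/\|\mu\|_s$ over the measures of finite nonzero energy is a
continuous function of $s$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{envelope}
Let $c,t$ be positive rational numbers such that $cL-K$ is ample and $ct<1$. Let
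$\varphi=(1-ct)\varphi_0$ with $\varphi_0\in\mc H(L)$. Then there is $\psi\in\mc H(L)$ such that
$\varphi\le\psi\le\varphi+tA$, and $\psi=\varphi+tA$ on the support of $\MA(\psi)$.
\end{lemma}

\begin{proof}
Let $\tau$ be the coordinate on $\Aa^1$. Choose an equivariant log resolution $\mc Y$ of
$(X\times\Aa^1,\Delta\times\Aa^1+X\times\{0\})$ which dominates the test configuration of
$\varphi_0$. Let $p:\mc Y\to X$ be the projection, and write $\mc Y_0=\sum b_EE$. The divisor
$\mc L=p^*L+\sum b_E\varphi_0(v_E)E$ is semiample. By \cite[Section 4]{BHJ},
$$K_{\mc Y}+\mc Y_{0,\rm red}+\Theta\,\sim_\QQ\,p^*K+\sum b_EA(v_E)E+G\,,$$
where $\Theta$ and $G$ are effective and horizontal, $\Theta$ has coefficients less than $1$, and
$G$ is exceptional over $X\times\Aa^1$. Therefore
\begin{align*}
\mc D\,&:=\,p^*L+\sum b_E\,(\varphi+tA)(v_E)\,E+tG\\
&\sim_\QQ\,t\,(K_{\mc Y}+\mc Y_{0,\rm red}+\Theta)+(1-ct)\mc L+t\,p^*(cL-K)\,.
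\end{align*}
The last two terms are semiample and $\mc Y_0\sim0$, so $\mc D/t$ is $\QQ$--linearly equivalent to
the log canonical divisor of a klt pair. It is big over $\Aa^1$. By \cite[Theorem 1.2]{BCHM}, its
section ring is finitely generated, and the map from $\mc Y$ to the Proj $\mc X$ of this ring is a
birational contraction, under which $\mc D$ pushes forward to the polarization of $\mc X$.

For divisible $m$, the space $H^0(\mc Y,m\mc D)$ is spanned by the sections $\tau^{-\lambda}a$, with
$\lambda\in\mathbb Z$ and $a\in H^0(X,mL)$, such that
\begin{equation}\label{rees}
v(a)+m\,(\varphi+tA)(v)\,\ge\,\lambda
\end{equation}
for all $v=v_E$. Every element of $X^{\rm div}$ arises from a component of the central fiber of
some higher model. As $(\mc Y,\mc Y_{0,\rm red}+\Theta)$ is log canonical, \eqref{rees} then holds
for all $v\in X^{\rm div}$. So $\mc X$ is a normal ample test configuration of $(X,L)$, and its
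function $\psi$ is the maximum of $(\lambda-v(a))/m$ over these sections. Now \eqref{rees} gives
$\psi\le\varphi+tA$. The sections which define $\varphi$ satisfy \eqref{rees}, so $\psi\ge\varphi$.
Finally, each component of $\mc X_0$ is the transform of some $E$ which is not in the base locus of
$|m\mc D|$, and for this $E$ we have $\psi(v_E)=(\varphi+tA)(v_E)$.
\end{proof}

\begin{lemma}\label{reg}
Suppose $(X,\Delta,L)$ is uniformly K-stable. After decreasing $s_0$, there are rational numbers
$0<\delta\le1\le C$ such that
$$\delta\Ent(\mu)\,\le\,\beta_s(\mu)\,\le\,C\Ent(\mu)$$
for all $s\in[0,s_0]$ and all measures $\mu$ of finite entropy.
\end{lemma}

\begin{proof}
By Theorem \ref{BJ}(2), there is $\sigma>0$ with $M(\psi)\ge\sigma\|\MA(\psi)\|_0$ on $\mc H(L)$. We
first show that $\beta_0(\mu)\ge\sigma\|\mu\|_0$ for every $\mu$ of finite entropy. Put
$$D(\varphi)\,=\,\|\mu\|_0-E(\varphi)+\int\varphi\,d\mu\,\ge\,0\,,$$
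and let $\varphi_j$ be maximizing for $\mu$. The function $P_j(u)=D(u\varphi_j)$ is a polynomial of
degree at most $n+1$, which is convex and nonnegative on $[0,1]$. We have $P_j(0)=\|\mu\|_0$ and
$P_j(1)\to0$. So the $P_j$, and hence their second derivatives, are uniformly bounded on $[0,1]$.
By parts (2) and (3) of Theorem \ref{BJ},
$$P_j'(1)\,=\,P_j(1)-\|\mu\|_0+\|\MA(\varphi_j)\|_0\,\longrightarrow\,0\,.$$
Fix $c$ as in Lemma \ref{envelope}. If $t_j$ are positive rational numbers tending to $0$ slowly
enough, Taylor's formula shows that $\widetilde\varphi_j=(1-ct_j)\varphi_j$ satisfies
$D(\widetilde\varphi_j)/t_j\to0$.

Let $\psi_j$ be the function attached to $\widetilde\varphi_j$ and $t_j$ by Lemma \ref{envelope}.
Then $D(\psi_j)\le D(\widetilde\varphi_j)+t_j\Ent(\mu)$, so $\psi_j$ is maximizing for $\mu$. By
concavity of $E$,
\begin{align*}
t_j\Ent(\MA(\psi_j))\,&=\,\int(\psi_j-\widetilde\varphi_j)\MA(\psi_j)\,\le\,
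E(\psi_j)-E(\widetilde\varphi_j)\\
&\le\,\|\mu\|_0+\int\psi_j\,d\mu-E(\widetilde\varphi_j)\,\le\,D(\widetilde\varphi_j)+t_j\Ent(\mu)\,.
\end{align*}
Thus $\limsup\Ent(\MA(\psi_j))\le\Ent(\mu)$, and Theorem \ref{BJ}(3) gives
$\beta_0(\mu)\ge\limsup M(\psi_j)\ge\sigma\|\mu\|_0$.

By Theorem \ref{BJ}(4) we may decrease $s_0$ so that $\beta_s(\mu)\ge\frac\sigma2\|\mu\|_s$ for
$s\in[0,s_0]$. By Theorem \ref{BJ}(1) we also have $\beta_s(\mu)\ge\Ent(\mu)-C_1\|\mu\|_s$. A convex
combination of these two inequalities is the required lower bound. The upper bound follows from
Theorem \ref{BJ}(1) and \eqref{alpha2}.
\end{proof}

We shall also need the following form of the duality between the two energies
(cf. \cite{BJ1}).

\begin{lemma}\label{dual}
Let $f$ be the sum of a continuous function on $X^{\rm an}$ and a positive multiple of $A$. Then
$$\sup\{E(\psi)\,\mid\,\psi\in\mc H(L),\ \psi\le f\}\,\ge\,
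\inf_\mu\Bigl(\|\mu\|_L+\int f\,d\mu\Bigr)\,,$$
where $\mu$ runs over the measures of finite entropy.
\end{lemma}

\begin{proof}
Let $c$ be less than the right hand side. The sets
$\{\mu\mid E(\psi)+\int(f-\psi)\,d\mu>c\}$, for $\psi\in\mc H(L)$, form an open cover of the
compact space of all measures. Choose a finite subcover, given by $\psi_1,\dots,\psi_l$. The
vectors $\bigl(E(\psi_j)+\int(f-\psi_j)\,d\mu\bigr)_j$, with $\mu$ of finite entropy, form a convex
subset of $\RR^l$ which does not meet $(-\infty,c]^l$. By separation, some convex combination of the
coordinates is at least $c$ on this subset. The $\psi_j$ are bounded, so after replacing $c$ by any
$c'<c$ we may take the coefficients to be rational. Let $\psi$ be the corresponding combination of
the $\psi_j$. Using the concavity of $E$, and taking for $\mu$ the Dirac masses, we get
$E(\psi)+\inf(f-\psi)\ge c'$. Now add to $\psi$ a rational constant slightly less than
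$\inf(f-\psi)$.
\end{proof}

\section{Filtrations of a fixed space of sections}

In this section we compare the energy with the average weight in a single degree. The comparison
is uniform over all filtrations, at the cost of a small multiple of the log discrepancy. No
stability is assumed. We fix a rational $s\in[0,s_0]$ and write $V_m=H^0(X,mL_s)$. All degrees are
multiples of a fixed integer $m_0$ such that $m_0L_s$ is very ample.

\begin{lemma}\label{trunc}
Let $0<\theta<1$ and $R=2(C_0/\theta)^n$. For $m$ sufficiently divisible, every filtration $x$ of
$V_m$ with $\max x=0$ satisfies
$$\FS(x)+\theta mA\,\ge\,R\av x\,.$$
Consequently $\psi+\theta A\ge R\,E(\psi)$ for every $\psi\in\mc H(L_s)$ with $\sup\psi=0$.
\end{lemma}

\begin{proof}
We may assume that $\av x<0$. The subspace $F=\{x\ge R\av x\}\cup\{0\}$ has codimension less than
$\dim V_m/R$. Let $l$ be the largest multiple of $m_0$ with $C_0l\le\theta m$. For large $m$ we have
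$\dim V_l\ge\dim V_m/R$. Given $v\in X^{\rm div}$, choose $b\in V_{m-l}$ with $v(b)=0$. Then
$b\,V_l$ contains a nonzero element $a$ of $F$, and $v(a)\le\theta mA(v)$ by \eqref{alpha}. This
proves the first assertion. For the second, take $x=\chi_{m\psi}$, note that $\FS(x)=m\psi$ for
divisible $m$, and use \eqref{limit}.
\end{proof}

\begin{lemma}\label{input}
Let $\theta>0$. For $m$ sufficiently divisible there is $\kappa>0$ such that
\begin{equation}\label{in}
\int\FS(x)\,d\mu\,\ge\,\av x+\kappa\,(\max x-\av x)-m\bigl(\|\mu\|_s+\theta\Ent(\mu)\bigr)
\end{equation}
for every filtration $x$ of $V_m$ and every measure $\mu$ of finite entropy.
\end{lemma}

\begin{proof}
It is enough to prove \eqref{in} with $(1+C_0)\theta$ in place of $\theta$, for $0<\theta<1$.
Normalize $\max x=0$, and put $j=-\av x/m$. With $R$ as in Lemma \ref{trunc}, let
$$\varphi\,=\,\max\{\FS(x)/m,\,-Rj\}\,\in\,\mc H_\RR(L_s)\,.$$
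Then $-Rj\le\varphi\le0$, and Lemma \ref{trunc} gives $\varphi\le\FS(x)/m+\theta A$.

We use the following theorem of Blum and Jonsson \cite[Corollary 2.10]{BlJ}. Given $\eta>0$, for
all large $m$ and for every linearly bounded multiplicative filtration of the section ring with
nonnegative weights, the average weight in degree $m$, divided by $m$, is at most $1+\eta$ times its
limit. Apply it with $\eta=\theta/R$ to the filtrations $\chi_{l(\varphi+Rj)}$ of the spaces $V_l$.
Since $x\le\chi_{m\varphi}$, we obtain $-j+Rj\le(1+\eta)(E(\varphi)+Rj)$. As $E(\varphi)\le0$, this
implies $E(\varphi)\ge-(1+\theta)j$. Hence
$$\frac1m\int\FS(x)\,d\mu\,\ge\,\int\varphi\,d\mu-\theta\Ent(\mu)\,\ge\,
-(1+\theta)j-\|\mu\|_s-\theta\Ent(\mu)\,.$$
By \eqref{alpha2}, the left hand side is also at least $-C_0\Ent(\mu)$. Combining the two bounds
with coefficients $1-\theta$ and $\theta$ gives the result, with $\kappa=\theta^2$.
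\end{proof}

The first half of the next proof is a version of Demailly's approximation by multiplier ideals.

\begin{lemma}\label{output}
Let $\theta>0$. For $m$ sufficiently divisible, the filtration $\chi_{m(\psi+\theta A)}$ of $V_m$
satisfies
\begin{equation}\label{out}
\av\chi_{m(\psi+\theta A)}\,\ge\,m\,E(\psi)
\end{equation}
for every $\psi\in\mc H(L_s)$.
\end{lemma}

\begin{proof}
We may assume that $\theta<1$ and $\sup\psi=0$. Put $J=-E(\psi)$. It suffices to prove, for all
$\theta\in(0,1)$ and $\eta>0$, the weaker bound
\begin{equation}\label{weak}
\av\chi_{m(\psi+\theta A)}\,\ge\,-(1+2\eta)\,mJ\,.
\end{equation}
Indeed, let $\theta'=\theta/(2C_0)$. Then $(1-\theta')\psi\le\psi+\frac\theta2A$ by \eqref{alpha2},
and $E((1-\theta')\psi)\ge-(1-\theta')J$ by concavity. So \eqref{weak} for $(1-\theta')\psi$,
$\theta/2$ and $\eta=\theta'/2$ implies \eqref{out}.

Fix a log resolution $\pi:Y\to X$ of $(X,\Delta)$ and a very ample divisor $H$ on $Y$. As
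$(X,\Delta)$ is klt, the log discrepancy of $Y$ satisfies $A_Y\le C_2A$ for some $C_2$. Choose $k_0$
such that $k_0\pi^*L_s-K_Y-(n+1)H$ has a nonzero section $\sigma_0$. Since $K_Y+(n+1)H$ is globally
generated, there is a nonzero $\sigma\in V_{k_0}$ which is divisible by $\sigma_0$. Let $k=q+k_0$ be
so large that
$$k\theta\,\ge\,C_2+k_0C_0\,,\qquad\bigl(1-(q/k)^n\bigr)R\,\le\,\eta\,,$$
and that the ring $\bigoplus_lV_{kl}$ is generated by $V_k$. These choices do not depend on $\psi$.
Let $x$ be the filtration $\chi_{k(\psi+\theta A)}$ of $V_k$. By Lemma \ref{trunc}, its weights lie
in $[-kRJ,0]$. We claim that
\begin{equation}\label{dem}
\FS(x)(v)\,\ge\,q\,\psi(v)-v(\sigma)\qquad\text{for all }v\in X^{\rm div}\,.
\end{equation}

Fix $v$. There are $p$, $\lambda$ and $b\in V_p$ such that $p\,\psi(w)\ge\lambda-w(b)$ for all $w$,
with equality for $w=v$. Let $D=(q/p)\,\pi^*{\rm div}(b)$, and let $\mc J(D)$ be its multiplier
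ideal on $Y$. The sheaf $\mc O_Y(K_Y+(n+1)H+q\pi^*L_s)\otimes\mc J(D)$ is globally generated
\cite[Proposition 9.4.26]{La}. By subadditivity \cite[Theorem 9.5.20]{La} we have
$\mc O_Y(-pD)=\mc J(pD)\subseteq\mc J(D)^p$, so this sheaf has a section $a_0$ with
$v(a_0)\le v(D)$. Put $a=a_0\sigma_0\in V_k$. Then $v(a)\le v(D)+v(\sigma)$, while
$w(a)\ge w(D)-C_2A(w)$ for all $w$. Therefore, by \eqref{alpha2},
$$w(a)+k\psi(w)+k\theta A(w)\,\ge\,\frac{q\lambda}p+k_0\psi(w)+(k\theta-C_2)A(w)\,\ge\,
\frac{q\lambda}p\,.$$
So $x(a)\ge q\lambda/p$, and \eqref{dem} follows.

Put $\psi_k=\FS(x)/k\ge-RJ$. By \eqref{dem}, multiplication by $\sigma^l$ is an injection of
$(V_{ql},\chi_{ql\psi})$ into $(V_{kl},\chi_{kl\psi_k})$ which does not decrease the filtrations. We
compare the sums of the weights, bound each of the remaining weights from below by $-klRJ$, and let
$l\to\infty$. This gives
\begin{equation}\label{psik}
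E(\psi_k)\,\ge\,-(q/k)^{n+1}J-\bigl(1-(q/k)^n\bigr)RJ\,\ge\,-(1+\eta)J\,.
\end{equation}

Let $x^{(l)}$ be the filtration of $V_{kl}$ induced by $x$ through the surjection
${\rm Sym}^lV_k\to V_{kl}$. Clearly $x^{(l)}\le\chi_{kl(\psi+\theta A)}$. We have
$\av x^{(l)}/(kl)\to E(\psi_k)$. For integral weights this is the invariance of the energy under
normalization of a test configuration \cite[Section 3]{BHJ}, and the general case follows by
scaling and continuity.

This convergence is uniform. A basis adapted to $x$ presents $\bigoplus_lV_{kl}$ as a quotient of a
polynomial ring. Choose a graded term order in which, within each degree, monomials of smaller
weight are larger. The standard monomials of degree $l$ form a basis adapted to $x^{(l)}$. Thus
$\av x^{(l)}/l$ is the scalar product of the weight vector of $x$ with $e_l/l$, where $e_l$ is the
average exponent of these monomials. The sequence $e_l/l$ converges, and it depends only on the
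initial ideal. Only finitely many monomial ideals have a given Hilbert function \cite{Ma}. Hence,
for all $l$ beyond a bound which is independent of $\psi$,
$$\frac{\av x^{(l)}}{kl}\,\ge\,E(\psi_k)-\eta J\,.$$
Together with \eqref{psik}, this proves \eqref{weak} for $m=kl$.
\end{proof}

\begin{defn}\label{good}
We say that $(s,m)$ is {\it $\theta$--good} if $mL_s$ is very ample and the conclusions of Lemmas
\ref{input} and \ref{output} hold for $\theta$ and $m$.
\end{defn}

\section{Adjoint data and Hermitian forms}

\begin{defn}\label{datum}
An {\it adjoint datum} on $(X,\Delta)$ consists of very ample Cartier divisors $B_0,\dots,B_r$,
positive rational numbers $c_1,\dots,c_r$ and a rational number $N>1$, such that
$$B_0\,=\,NK+\sum_{i=1}^rc_iB_i\,.$$
Put $W_i=H^0(X,B_i)$. For filtrations $\mathbf x=(x_1,\dots,x_r)$ of $W_1,\dots,W_r$, let
$\chi[\mathbf x]$ be the filtration $\chi_f$ of $W_0$ with $f=NA+\sum_{i\ge1}c_i\FS(x_i)$, and let
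$$\Lambda(\mathbf x)\,=\,\av\chi[\mathbf x]-\sum_{i=1}^rc_i\av x_i\,.$$
The datum is {\it stable} if $\Lambda(\mathbf x)>0$ whenever some $x_i$ is not constant.
\end{defn}

If all $x_i$ are constant, then $\Lambda(\mathbf x)=0$. In order to work with $L^2$ norms we rewrite
the relation with a single copy of $K$, as is customary in the study of pluricanonical systems
(cf. \cite{BP}):
$$B_0\,=\,K+\sum_{i=0}^rw_iB_i\,,\qquad w_0=1-\frac1N\,,\qquad w_i=\frac{c_i}N\quad(i\ge1)\,.$$
Given in addition a filtration $x_0$ of $W_0$, we put
\begin{equation}\label{Gamma}
g\,=\,A+\sum_{i=0}^rw_i\FS(x_i)\,,\qquad
\Gamma(x_0,\mathbf x)\,=\,\av\chi_g-\sum_{i=0}^rw_i\av x_i\,,
\end{equation}
where $\chi_g$ is taken on $W_0$.

\begin{lemma}\label{holder}
We have $\Gamma(\chi[\mathbf x],\mathbf x)\le\Lambda(\mathbf x)/N$. If the datum is stable, then
$\Gamma(x_0,\mathbf x)>0$ unless all of $x_0,\dots,x_r$ are constant.
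\end{lemma}

\begin{proof}
Note that $g=f/N+w_0\FS(x_0)$. If $x_0=\chi[\mathbf x]$, then $\FS(x_0)\le f$. So $g\le f$ and
$\chi_g\le\chi[\mathbf x]$, which gives the first assertion.

For any $x_0$ we have $\chi_g(a)\ge\chi[\mathbf x](a)/N+w_0x_0(a)$. Averaging over a basis adapted
to both $x_0$ and $\chi[\mathbf x]$, we get $\Gamma(x_0,\mathbf x)\ge\Lambda(\mathbf x)/N$. It
remains to treat the case where $x_1,\dots,x_r$ are constant, and we may take them to be $0$.
Choose $b$ with $x_0(b)=\max x_0$, and $0<\kappa\le w_0$ with $\kappa\,v(b)\le A(v)$ for all $v$.
Since
$$w_0\FS(x_0)(v)\,\ge\,(w_0-\kappa)\bigl(x_0(a)-v(a)\bigr)+\kappa\bigl(\max x_0-v(b)\bigr)\,,$$
we have $\chi_g(a)\ge(w_0-\kappa)x_0(a)+\kappa\max x_0$. Hence
$\Gamma(x_0,\mathbf x)\ge\kappa(\max x_0-\av x_0)$.
\end{proof}

We regard the elements of $W_i$ as rational functions on $X$, and put $d_i=\dim W_i$. Let
$H=(H_0,\dots,H_r)$ be positive definite Hermitian forms on $W_0,\dots,W_r$, with orthonormal bases
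$(s_{ij})_j$. Define
$$h\,=\,\prod_{i=0}^r\Bigl(\sum_j|s_{ij}|^2\Bigr)^{w_i}\,,\qquad
G_H(a,b)\,=\,\int_X\frac{a\,\overline b}{h}\,|\Omega|^2\qquad(a,b\in W_0)\,.$$
The integrals converge because $B_0=K+\sum w_iB_i$ and $(X,\Delta)$ is klt. With determinants taken
in fixed bases, put
$$F(H)\,=\,-\frac1{d_0}\log\det G_H+\sum_{i=0}^r\frac{w_i}{d_i}\log\det H_i\,.$$
This function is smooth, and it is unchanged when any $H_i$ is multiplied by a positive scalar.
Functionals of this type underlie the balanced metrics of Donaldson \cite{Do} and their adjoint
variants \cite{BBGZ}.

A {\it ray} $H(t)$, $t\ge0$, starting at $H$ is given by orthonormal bases $(s_{ij})_j$ and real
numbers $x_{ij}$; the vectors $e^{tx_{ij}/2}s_{ij}$ are declared orthonormal for $H_i(t)$. Its {\it
generator} is the tuple of self-adjoint operators $\xi_i$ with $\xi_is_{ij}=x_{ij}s_{ij}$. Its {\it
filtrations} are the $x_i$ to which $(s_{ij})_j$ is adapted with weights $x_{ij}$. The ray is {\it
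trivial} if all $\xi_i$ are scalars. Every tuple of filtrations comes from a ray starting at any
given $H$. We write $h_t$ for the function $h$ attached to $H(t)$.

\begin{lemma}\label{convex}
The function $F$ is convex along every ray. If it is constant along a ray, then for each $i$ the
one-parameter group generated by $\xi_i$ preserves $X\subset\PP(W_i^*)$.
\end{lemma}

\begin{proof}
We use the following case of the theorem of Berndtsson and P\u aun \cite{Be1,BP}; see also
\cite{HPS}. Let $\mc B$ be a line bundle on a projective manifold $Y$, and let $U\subseteq\CC$ be
open. Let $\Phi$ be a plurisubharmonic weight on the pullback of $\mc B$ to $Y\times U$, which is the
sum of a smooth weight and the weight of a fixed effective $\QQ$--divisor $\Theta$ on $Y$ with
$(Y,\Theta)$ log smooth and klt. If $(a_j)$ is a basis of $H^0(Y,K_Y+\mc B)$, then
$-\log\det\bigl(\int_Ya_j\overline a_l\,e^{-\Phi(\cdot,\zeta)}\bigr)$ is a subharmonic function of
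$\zeta\in U$.

Let $\pi:Y\to X$ be a log resolution, and write $K_Y+\Theta=\pi^*K+G$, where $\Theta$ has
coefficients in $[0,1)$ and $G$ is integral, effective and exceptional. Then
$W_0=H^0(Y,K_Y+\mc B)$, where $\mc B=\Theta+\sum w_i\pi^*B_i$. The form $G_{H(t)}$ is the $L^2$ form
of the weight $\Phi$ which is the sum of the weight of $\Theta$ and the weights
$$w_i\log\sum_j\bigl|e^{\zeta x_{ij}/2}\,\pi^*s_{ij}\bigr|^2\,,\qquad t={\rm Re}\,\zeta\,.$$
These are plurisubharmonic, and $\log\det H_i(t)$ is affine in $t$. So $F$ is convex along the ray.

Suppose that $F$ is constant along the ray, and that the vector field of some $\xi_i$ is not
tangent to $X$. Then the holomorphic map $(y,\zeta)\mapsto[e^{\zeta x_{ij}/2}\pi^*s_{ij}(y)]_j$ is an
immersion at a general point $(y_0,\zeta_0)$, which we choose with $t_0={\rm Re}\,\zeta_0>0$. So
$\Phi$ is smooth and strictly plurisubharmonic for $(y,{\rm Re}\,\zeta)$ near $(y_0,t_0)$. Add to
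$\Phi$ a $C^2$--small smooth function $b(y,{\rm Re}\,\zeta)\ge0$ which is supported there and is
positive at $(y_0,t_0)$. The new weight is plurisubharmonic, so the resulting function
$\widetilde F(t)$ is convex. It equals the constant $F(H(t))$ outside a small interval around $t_0$.
At $t_0$ it is strictly larger, since the $L^2$ form has strictly decreased. This contradicts
convexity.
\end{proof}

Formulas of the following kind are well known; compare \cite{Be2,DX}. We give a proof in our
setting.

\begin{lemma}\label{slope}
For a ray with filtrations $x_0,\dots,x_r$, we have
$$\lim_{t\to\infty}\frac{F(H(t))}t\,=\,\Gamma(x_0,\mathbf x)\,.$$
\end{lemma}

\begin{proof}
With $g$ as in \eqref{Gamma}, we must show that $-(d_0t)^{-1}\log\det G_{H(t)}$ tends to
$\av\chi_g$. Both the limit and $\av\chi_g$ are Lipschitz functions of the $x_{ij}$, homogeneous
under positive rational scaling. So we may assume that the $x_{ij}$ are integers.

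Put $|\tau|^2=e^{-t}$. Let $\mc Y$ be an equivariant log resolution of
$(X\times\Aa^1,\Delta\times\Aa^1+X\times\{0\})$ and of the base ideals of the systems
$(\tau^{-x_{ij}}s_{ij})_j$. Near a point of $\mc Y_0=\sum b_EE$, choose coordinates adapted to the
normal crossing divisor, with $\tau=\prod_Ez_E^{b_E}$. On the fiber over $\tau$, up to a factor which
is bounded above and below,
\begin{equation}\label{local}
\frac{|a|^2}{h_t}\,|\Omega|^2\,\asymp\,|\widetilde a|^2\,\prod_E|z_E|^{2b_Eg(v_E)}\,
\prod_P|z_P|^{-2e_P}\,\Bigl|\frac{\Omega_0}{d\log\tau}\Bigr|^2\,.
\end{equation}
Here $\widetilde a$ is the holomorphic function which represents $a\in W_0$ in a local
trivialization of $B_0$, and it vanishes to order $b_Ev_E(a)$ along $E$. The $P$ are horizontal
divisors, with $e_P<1$. The form $\Omega_0$ is the exterior product of the $d\log z_E$ and the
differentials of the other coordinates. The product of the last two factors in \eqref{local} has
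mass $O(t^n)$. Hence
$$G_{H(t)}(a,a)\,=\,O\bigl(t^ne^{-t\min_E(v_E(a)+g(v_E))}\bigr)\,.$$
On the other hand, integration near a general point of $E$ shows that $G_{H(t)}(a,a)$ is at least a
positive multiple of $e^{-t(v_E(a)+g(v_E))}$. This lower bound holds on all higher models as well,
and hence for every valuation in $X^{\rm div}$. It follows that
$\chi_g(a)=\min_E(v_E(a)+g(v_E))$. In particular the weights of $\chi_g$ are rational, and after a
further scaling we may assume that they are integers.

Let $(a_j)$ be a basis adapted to $\chi_g$, with weights $\gamma_j$. For a unit vector
$\lambda\in\CC^{d_0}$ put $\sigma_\lambda=\sum\lambda_j\tau^{-\gamma_j}a_j$. As $\ord_E$ is invariant
under $\CC^*$, the order of $\sigma_\lambda$ along $E$ is the least of the orders of its components
which are homogeneous in $\tau$. Therefore
$$\min_E\bigl(b_E^{-1}\ord_E(\sigma_\lambda)+g(v_E)\bigr)\,=\,0\qquad\text{for every }\lambda\,.$$
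Fix $\lambda$, and a general point of a component $E$ at which the minimum is attained. Near this
point, the density in \eqref{local} for $\sigma_{\lambda'}$ is continuous in the point and in
$\lambda'$, and it does not vanish for $\lambda'=\lambda$. By compactness of the unit sphere,
$G_{H(t)}(\sigma_\lambda,\sigma_\lambda)$ is bounded below by a positive constant, uniformly in
$\lambda$ and in large $t$. It is also $O(t^n)$. Thus
$\log\det G_{H(t)}=-t\sum\gamma_j+O(\log t)$.
\end{proof}

\section{Products of stable data}

From now on
$$(X,\Delta)\,=\,(X'\times X'',\ \Delta'\times X''+X'\times\Delta'')\,,$$
where $(X',\Delta')$ and $(X'',\Delta'')$ are projective klt pairs of positive dimension. The
product is again klt. We take $\Omega=\Omega'\wedge\Omega''$, so that $K=K'+K''$, where pullbacks by
the projections are omitted from the notation. Two adjoint data on the factors with the same
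numbers $N,c_1,\dots,c_r$ have a {\it product}. It is the adjoint datum on $(X,\Delta)$ with
$B_i=B_i'+B_i''$, and thus with $W_i=W_i'\otimes W_i''$.

\begin{theorem}\label{tensor}
The product of two stable adjoint data is stable. More precisely, there is $c>0$ such that
$$\Lambda(\mathbf x)\,\ge\,c\,\sum_{i=1}^r\osc x_i$$
for all filtrations $x_i$ of $W_i'\otimes W_i''$.
\end{theorem}

\begin{proof}
We consider the functions $F'$, $F''$ and $F$ of the three data on the spaces of tuples of
Hermitian forms modulo scalars. These are symmetric spaces of noncompact type, and their geodesic
rays are the nontrivial rays. A continuous convex function on such a space is proper and bounded
below as soon as it has positive slope at infinity along all rays from one point, because an
unbounded closed convex set contains a ray from each of its points. So Lemmas \ref{holder},
\ref{convex} and \ref{slope} show that $F'$ and $F''$ attain their minima, say at $H'$ and $H''$.

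For any datum and any $H$, let $(a_l)$ be an orthonormal basis for $G_H$, and consider the
probability measure $\nu_H=d_0^{-1}\sum|a_l|^2h^{-1}|\Omega|^2$ on the complex variety. Along a ray
from $H$,
$$\frac d{dt}\Big|_{t=0}F(H(t))\,=\,\sum_{i=0}^rw_i\Bigl(\int
\frac{\sum_jx_{ij}|s_{ij}|^2}{\sum_j|s_{ij}|^2}\,d\nu_H-\frac1{d_i}\sum_jx_{ij}\Bigr)\,.$$
Hence $H$ is a critical point if and only if
\begin{equation}\label{balanced}
\int\frac{s_{ij}\,\overline{s_{il}}}{\sum_k|s_{ik}|^2}\,d\nu_H\,=\,\frac{\delta_{jl}}{d_i}
\qquad\text{for all }i,j,l\,.
\end{equation}

For a tuple of the form $H_i=H_i'\otimes H_i''$ we have $h=h'h''$. By Fubini's theorem
$G_H=G_{H'}\otimes G_{H''}$ and $\nu_H=\nu_{H'}\times\nu_{H''}$, and, with product bases used for the
determinants,
\begin{equation}\label{sum}
F(H'\otimes H'')\,=\,F'(H')+F''(H'')\,.
\end{equation}
The minimizers $H'$ and $H''$ satisfy \eqref{balanced}, so $H=H'\otimes H''$ satisfies it too. By
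convexity, $H$ minimizes $F$ among all tuples of Hermitian forms on the spaces $W_i'\otimes W_i''$.

Consider a ray from $H$ along which $F$ has slope zero at infinity. Then $F$ is constant on it. By
Lemma \ref{convex}, each $\xi_i$ generates a connected group of automorphisms of $X'\times X''$.
Since ${\rm Aut}^\circ(X'\times X'')={\rm Aut}^\circ(X')\times{\rm Aut}^\circ(X'')$
\cite[Corollary 2.3]{Br}, these automorphisms act on the two factors separately. Restriction to the
fibers of the projections shows that they preserve the linear equivalence classes of $B_i'$ and
$B_i''$. Therefore
$$\xi_i\,=\,\xi_i'\otimes1+1\otimes\xi_i''$$
for some operators $\xi_i'$ and $\xi_i''$, which we may replace by their self-adjoint parts. So the
ray is the tensor product of a ray from $H'$ and a ray from $H''$. By \eqref{sum} both have slope
zero, and by Lemmas \ref{holder} and \ref{slope} both are trivial.

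Thus $F$ has positive slope along every nontrivial ray from $H$, and so it is proper. By
convexity, its slope along a ray from $H$ is at least $c'\sum_{i\ge0}\osc x_i$, for a constant
$c'>0$. Apply this to a ray with filtrations $(\chi[\mathbf x],\mathbf x)$. Lemmas \ref{slope} and
\ref{holder} give $\Lambda(\mathbf x)\ge Nc'\sum_{i\ge1}\osc x_i$.
\end{proof}

\section{Uniform K-stability of a product}

We first produce stable data on a single polarized klt pair. For a measure $\mu$ of finite
entropy, put
$$u_\mu(s)\,=\,\|\mu\|_s+s\Ent(\mu)\,,\qquad\text{so that}\qquad u_\mu'(s)\,=\,\beta_s(\mu)\,.$$
Suppose that $mL_s$ and $m_iL_{s_i}$, $1\le i\le r$, are very ample, and that $p_1,\dots,p_r$ are
positive rational numbers with sum $1$. If $N=m(s-\sum p_is_i)>1$, then
\begin{equation}\label{relation}
mL_s\,=\,NK+\sum_{i=1}^r\frac{p_im}{m_i}\cdot m_iL_{s_i}
\end{equation}
is an adjoint datum. We call $(s,m)$ its {\it target}, and the $(s_i,m_i)$ its {\it sources}, with
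{\it proportions} $p_i$.

\begin{lemma}\label{criterion}
Suppose that the target is $\theta$--good, with $\theta<N/m$, and that the $i$--th source is
$\theta_i$--good. If
$$u_\mu(s)-\sum p_i\,u_\mu(s_i)\,\ge\,\Bigl(\theta+\sum p_i\theta_i\Bigr)\Ent(\mu)$$
for all measures $\mu$ of finite entropy, then the datum \eqref{relation} is stable.
\end{lemma}

\begin{proof}
Put $f=(N/m-\theta)A+\sum p_i\FS(x_i)/m_i$. If $\psi\in\mc H(L_s)$ and $\psi\le f$, then
$\chi[\mathbf x]\ge\chi_{m(\psi+\theta A)}$. So \eqref{out} and Lemma \ref{dual}, applied to $L_s$,
give
$$\frac1m\av\chi[\mathbf x]\,\ge\,\inf_\mu\Bigl(\|\mu\|_s+\int f\,d\mu\Bigr)\,.$$
By \eqref{in}, the expression in parentheses is at least
\begin{multline*}
\sum\frac{p_i}{m_i}\bigl(\av x_i+\kappa_i(\max x_i-\av x_i)\bigr)\\
+u_\mu(s)-\sum p_iu_\mu(s_i)-\Bigl(\theta+\sum p_i\theta_i\Bigr)\Ent(\mu)\,.
\end{multline*}
The second line is nonnegative. Hence $\Lambda(\mathbf x)\ge\sum c_i\kappa_i(\max x_i-\av x_i)$.
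\end{proof}

Let $L'$ and $L''$ be ample $\QQ$--divisors on $X'$ and $X''$, and let $L=L'+L''$. Then
$L_s=L_s'+L_s''$. So the datum \eqref{relation} on $X$ is the product of the data on the factors with
the same target, sources and proportions. For $\varphi\in\mc H(L)$ we write
$$x_{s,m}\,=\,\chi_{m(\varphi+sA)}\ \text{ on }H^0(X,mL_s)\,,\qquad
e(s,m)\,=\,\frac1m\av x_{s,m}\,.$$

\begin{lemma}\label{key}
Suppose that $(X',\Delta',L')$ and $(X'',\Delta'',L'')$ are uniformly K-stable. For every
sufficiently small rational $\varepsilon>0$, there are an integer $m_1$ and a constant $c>0$ such
that
$$e(\varepsilon,m_1)\,\ge\,E(\varphi)\qquad\text{and}\qquad
M(\varphi)\,\ge\,\frac c{m_1}\osc x_{\varepsilon,m_1}$$
for every $\varphi\in\mc H(L)$.
\end{lemma}

\begin{proof}
Choose $s_0$, $\delta$ and $C$ so that Lemma \ref{reg} holds on both factors. On each factor we then
have
\begin{equation}\label{growth}
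\delta\,(b-a)\Ent(\mu)\,\le\,u_\mu(b)-u_\mu(a)\,\le\,C\,(b-a)\Ent(\mu)\qquad(0\le a\le b\le s_0)\,.
\end{equation}
In this proof, good means good on both factors. Let $2\varepsilon\le s_0$. Fix integers
$m_1,m_2>1/\varepsilon$ such that $(\varepsilon,m_1)$ and $(2\varepsilon,m_2)$ are
$(\delta\varepsilon/3)$--good. They do not depend on $\varphi$.

Consider any datum \eqref{relation} on $X$, and take $x_i=x_{s_i,m_i}$. By \eqref{galois} we have
$\FS(x_i)\le m_i(\varphi+s_iA)$, so $\chi[\mathbf x]\le x_{s,m}$. Therefore
\begin{equation}\label{compare}
e(s,m)-\sum p_i\,e(s_i,m_i)\,\ge\,\frac1m\,\Lambda(\mathbf x)\,.
\end{equation}
We apply this to three data.

\smallskip
{\it The first datum} has target $(2\varepsilon,m_2)$ and the single source $(\varepsilon,m_1)$. It is
stable on both factors, by \eqref{growth} and Lemma \ref{criterion}. By Theorem \ref{tensor} and
\eqref{compare}, there is $c'>0$, independent of $\varphi$, such that
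\begin{equation}\label{first}
e(2\varepsilon,m_2)-e(\varepsilon,m_1)\,\ge\,\frac{c'}{m_1}\osc x_{\varepsilon,m_1}\,.
\end{equation}

\smallskip
{\it The second datum} has target $(\varepsilon,m_1)$ and a single source $(0,k)$, which is
$(\delta\varepsilon/3)$--good. It is stable on both factors for the same reason, so
$e(\varepsilon,m_1)\ge e(0,k)$. Letting $k\to\infty$ through sufficiently divisible integers and
using \eqref{limit}, we get
\begin{equation}\label{second}
e(\varepsilon,m_1)\,\ge\,E(\varphi)\,.
\end{equation}

\smallskip
{\it The third datum} depends on a small rational $t>0$. Put $\rho=\delta/(6C\varepsilon)$. The
target is $(t,m)$, and the sources are $(0,k)$ and $(2\varepsilon,m_2)$, with proportions $1-\rho t$
and $\rho t$. We take $k$ and $m$ so divisible that $(0,k)$ and $(t,m)$ are $(\delta t/4)$--good and
$N>1$. Note that $N/m=t-2\varepsilon\rho t\ge2t/3>\delta t/4$. On each factor, \eqref{growth} gives
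$$u_\mu(t)-(1-\rho t)\,u_\mu(0)-\rho t\,u_\mu(2\varepsilon)\,\ge\,
(\delta t-2C\varepsilon\rho t)\Ent(\mu)\,=\,\frac{2\delta t}3\Ent(\mu)\,,$$
whereas
$$\theta+\sum p_i\theta_i\,\le\,\frac{\delta t}2+\rho t\,\frac{\delta\varepsilon}3\,\le\,
\frac{\delta t}2+\frac{\delta t}{18}\,<\,\frac{2\delta t}3\,.$$
So this datum is stable on both factors. Theorem \ref{tensor} and \eqref{compare} give
\begin{equation}\label{third}
e(t,m)\,\ge\,(1-\rho t)\,e(0,k)+\rho t\,e(2\varepsilon,m_2)\,.
\end{equation}

Now let $\mu=\MA(\varphi)$, a measure on $X^{\rm an}$. We apply Lemma \ref{input} on $X$ to the
filtration $x_{t,m}$. As $\FS(x_{t,m})\le m(\varphi+tA)$, we find that for any $\eta>0$ and $m$
sufficiently divisible,
$$e(t,m)\,\le\,\int\varphi\,d\mu+u_\mu(t)+\eta\Ent(\mu)\,=\,
E(\varphi)+u_\mu(t)-u_\mu(0)+\eta\Ent(\mu)\,.$$
The equality is Theorem \ref{BJ}(2). Insert this in \eqref{third}, and let $k\to\infty$ and
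$\eta\to0$. The result is
$$u_\mu(t)-u_\mu(0)\,\ge\,\rho t\,\bigl(e(2\varepsilon,m_2)-E(\varphi)\bigr)\,.$$
Divide by $t$ and let $t\to0$. Since $u_\mu'(0)=M(\varphi)$, we obtain
$$M(\varphi)\,\ge\,\rho\,\bigl(e(2\varepsilon,m_2)-E(\varphi)\bigr)\,.$$
Together with \eqref{first} and \eqref{second}, this proves the lemma with $c=\rho c'$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $(X',\Delta')$ and $(X'',\Delta'')$ be complex projective klt pairs with ample $\QQ$--divisors
$L'$ and $L''$. Then
$$(X'\times X'',\ \Delta'\times X''+X'\times\Delta'',\ L'+L'')$$
is uniformly K-stable if and only if both $(X',\Delta',L')$ and $(X'',\Delta'',L'')$ are uniformly
K-stable.
\end{theorem}

\begin{proof}
Assume that both factors are uniformly K-stable. Let $C_1$ be the constant of Theorem \ref{BJ}(1)
for the product, and apply Lemma \ref{key} with $\varepsilon C_1\le1/2$. Let $\varphi\in\mc H(L)$,
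and put $\mu=\MA(\varphi)$ and $x=x_{\varepsilon,m_1}$. We have
$$\frac{\max x}{m_1}\,\ge\,e(\varepsilon,m_1)\,\ge\,E(\varphi)\,,\qquad
\frac{\min x}{m_1}\,\le\,\frac1{m_1}\int\FS(x)\,d\mu\,\le\,\int\varphi\,d\mu+\varepsilon\Ent(\mu)\,.$$
By Theorem \ref{BJ}, $\Ent(\mu)\le M(\varphi)+C_1\|\mu\|_0$. Hence
$$\frac{\osc x}{m_1}\,\ge\,\|\mu\|_0-\varepsilon\Ent(\mu)\,\ge\,
\frac12\|\mu\|_0-\varepsilon M(\varphi)\,.$$
Now Lemma \ref{key} and Theorem \ref{BJ}(2) yield
$$M(\varphi)\,\ge\,\frac c{2(1+c\varepsilon)}\,\|\mu\|_0\,\ge\,
\frac c{2n(1+c\varepsilon)}\,J(\varphi)\,.$$
So the product is uniformly K-stable.

Conversely, let $(\mc X',\mc L')$ be a normal ample test configuration of $(X',L')$. Then
$(\mc X'\times X'',\mc L'+L'')$ is one of $(X,L)$. Expanding the intersection numbers in Section
\ref{sec2} by the binomial formula, one sees that the two have the same $E$, $J$ and $M$; the
contributions of $K''$ to the two terms of $M$ cancel. So uniform K-stability of the product
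implies that of the first factor, and by symmetry that of the second.
\end{proof}

\section{Finite quotients of products}

\begin{theorem}\label{quot}
Let $(X,\Delta,L)$ be the product of finitely many uniformly K-stable polarized klt pairs. Let
$(Z,\Delta_Z,L_Z)$ be a polarized klt pair, and let $\pi:X\to Z$ be a finite surjective morphism
such that $K_X+\Delta=\pi^*(K_Z+\Delta_Z)$ and $L\sim_\QQ\pi^*L_Z$. Then $(Z,\Delta_Z,L_Z)$ is
uniformly K-stable.

In particular, if $(Y,L_Y)$ is a uniformly K-stable polarized klt variety of dimension at least
two, then all its symmetric powers are uniformly K-stable for the induced polarizations.
\end{theorem}

\begin{proof}
By Theorem \ref{main} and induction, $(X,\Delta,L)$ is uniformly K-stable. The passage to $Z$ is
standard (cf. \cite{De2}). Let $\mc Z$ be a normal ample test configuration of $(Z,L_Z)$, and let
$\Pi:\mc X\to\mc Z$ be its normalization in the function field of $X\times\Aa^1$. With the pulled
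back polarization, $\mc X$ is a normal ample test configuration of $(X,L)$. The Hurwitz formula
gives
$$K^{\log}_{(\overline{\mc X},\Delta)/\PP^1}\,=\,\Pi^*K^{\log}_{(\overline{\mc Z},\Delta_Z)/\PP^1}\,.$$
By the projection formula, $\mc X$ and $\mc Z$ have the same $M$ and the same $J$. This proves the
first assertion. If $\dim Y\ge2$, the quotient map $Y^k\to{\rm Sym}^kY$ is \'etale in codimension
one. So ${\rm Sym}^kY$ is klt, and the first assertion applies with $\Delta=0$ and $\Delta_Z=0$.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[BBGZ]{BBGZ} R. Berman, S. Boucksom, V. Guedj and A. Zeriahi, A variational approach to
complex Monge--Amp\`ere equations, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{117}
(2013), 179--245.

\bibitem[Be1]{Be1} B. Berndtsson, Curvature of vector bundles associated to holomorphic
fibrations, \emph{Ann. of Math.} \textbf{169} (2009), 531--560.

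\bibitem[Be2]{Be2} B. Berndtsson, Lelong numbers and vector bundles, \emph{J. Geom. Anal.}
\textbf{30} (2020), 2361--2376.

\bibitem[BP]{BP} B. Berndtsson and M. P\u aun, Bergman kernels and the pseudoeffectivity of relative
canonical bundles, \emph{Duke Math. J.} \textbf{145} (2008), 341--378.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, Existence of minimal models
for varieties of log general type, \emph{J. Amer. Math. Soc.} \textbf{23} (2010), 405--468.

\bibitem[BlJ]{BlJ} H. Blum and M. Jonsson, Thresholds, valuations, and K-stability, \emph{Adv.
Math.} \textbf{365} (2020), 107062.

\bibitem[BHJ]{BHJ} S. Boucksom, T. Hisamoto and M. Jonsson, Uniform K-stability,
Duistermaat--Heckman measures and singularities of pairs, \emph{Ann. Inst. Fourier} \textbf{67}
(2017), 743--841.

\bibitem[BJ1]{BJ1} S. Boucksom and M. Jonsson, Global pluripotential theory over a trivially
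valued field, \emph{Ann. Fac. Sci. Toulouse Math.} \textbf{31} (2022), 647--836.

\bibitem[BJ2]{BJ2} S. Boucksom and M. Jonsson, A non-Archimedean approach to K-stability, II:
divisorial stability and openness, \emph{J. Reine Angew. Math.} \textbf{805} (2023), 1--53.

\bibitem[BJ3]{BJ3} S. Boucksom and M. Jonsson, On the Yau--Tian--Donaldson conjecture for weighted
cscK metrics, arXiv:2509.15016.

\bibitem[Br]{Br} M. Brion, On automorphism groups of fiber bundles, \emph{Publ. Mat. Urug.}
\textbf{12} (2011), 39--66.

\bibitem[DX]{DX} T. Darvas and M. Xia, The closures of test configurations and algebraic
singularity types, \emph{Adv. Math.} \textbf{397} (2022), 108198.

\bibitem[DZ1]{DZ1} T. Darvas and K. Zhang, A YTD correspondence for constant scalar curvature
metrics, arXiv:2509.15173.

\bibitem[DZ2]{DZ2} T. Darvas and K. Zhang, Understanding entropy using Aubin--Yau deformations,
arXiv:2610.21198.

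\bibitem[De1]{De1} R. Dervan, Uniform stability of twisted constant scalar curvature K\"ahler
metrics, \emph{Int. Math. Res. Not.} (2016), 4728--4783.

\bibitem[De2]{De2} R. Dervan, On K-stability of finite covers, \emph{Bull. Lond. Math. Soc.}
\textbf{48} (2016), 717--728.

\bibitem[Do]{Do} S. K. Donaldson, Scalar curvature and projective embeddings, II, \emph{Q. J.
Math.} \textbf{56} (2005), 345--356.

\bibitem[FHX]{FHX} Y. Fang, J. Han and M. Xia, The envelope property for unibranch projective
varieties (with an appendix on the singular Yau--Tian--Donaldson conjecture), arXiv:2611.26301.

\bibitem[HPS]{HPS} C. Hacon, M. Popa and C. Schnell, Algebraic fiber spaces over abelian
varieties: around a recent theorem by Cao and P\u aun, \emph{Contemp. Math.} \textbf{712} (2018),
143--195.

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, Berlin, 2004.

\bibitem[Liu]{Liu} Y. Liu, Existence of singular cscK metrics on klt varieties, arXiv:2611.40313.

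\bibitem[Ma]{Ma} D. Maclagan, Antichains of monomial ideals are finite, \emph{Proc. Amer. Math.
Soc.} \textbf{129} (2001), 1609--1615.

\bibitem[Tr]{Tr} A. Trusiani, A solution to the Yau--Tian--Donaldson conjecture through special
Fujita approximations, with an appendix by S. Boucksom, arXiv:2605.30063.

\bibitem[Zho]{Zho} C. Zhou, Product theorem on delta invariants via adding a general boundary,
arXiv:2010.00484.

\bibitem[Zhu]{Zhu} Z. Zhuang, Product theorem for K-stability, \emph{Adv. Math.} \textbf{371}
(2020), 107250.

\end{thebibliography}

\end{document}
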